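\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{A short proof of the approximation of $\BV$\\
by $\SBV$ functions in metric spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 26B30.
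\hfill\break {\it Keywords\,}: metric measure space, special function of
bounded variation, Cantor part, strict convergence, uniform approximation,
Lusin's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete metric space with a doubling measure and a Poincar\'e
inequality, a theorem of Lahti says that every $\BV$ function is a strict and
uniform limit of $\SBV$ functions whose jump sets lie in that of the given
function, up to sets of codimension one Hausdorff measure zero. We give a short
proof, which also removes the exceptional sets. It uses Lusin's theorem, a
truncation and an iteration, and needs no potential theory.
\end{abstract}

\section{Introduction}

The variation measure of a function of bounded variation ($\BV$ function) is
the sum of an absolutely continuous part, a jump part and a Cantor part.
Functions for which the last of these vanishes form the class $\SBV$ of
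\cite{ADG}. Much is known about approximating $\SBV$ functions by piecewise
smooth ones, see e.g.\ \cite{dPFP}. Here we are concerned with the preceding
step, from $\BV$ to $\SBV$. Mollification removes the Cantor part, but it
cannot converge uniformly near a jump. Replacing the function by a step
function gives uniform convergence, but it creates new jumps. Lahti
\cite{L-Appr} showed that both defects can be avoided at once. We give a new
proof of his theorem, in the following form.

\begin{theorem}\label{thm:main}
For every open set $\Om$ and every $u\in\BV(\Om)$ there are functions
$u_i\in\SBV(\Om)$, $i\in\N$, such that
\begin{itemize}
\item $u_i\to u$ in $L^1(\Om)$ and $\|Du_i\|(\Om)\to\|Du\|(\Om)$,
\item $u_i\to u$ uniformly in $\Om$,
\item $S_{u_i}\subset S_u$ for all $i\in\N$.
\end{itemize}
\end{theorem}

Here $S_u$ is the jump set; the notation is explained in Section
\ref{sec:preliminaries}. In \cite[Theorem 1.1]{L-Appr} the third condition
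reads $\mathcal H(S_{u_i}\setminus S_u)=0$. We also recover all the refinements
in \cite[Theorem 5.10, Corollary 5.15]{L-Appr}: approximation from above,
preservation of boundary values, a Lusin type estimate, and the optimal bound
for the distance in the $\BV$ norm. These are collected in Theorem
\ref{thm:approximation} and Corollary \ref{cor:approximation}.

The only earlier proof known to us is the one in \cite{L-Appr}. Its main step
is to compare the variational $1$-capacity with the $\BV$-capacity for
quasiclosed subsets of quasiopen sets. This relies on the quasi-semicontinuity
of $\BV$ functions, the $1$-fine topology, and the theory of $\BV$ functions
with zero boundary values. The capacities are then used to replace each layer
of $u$ by a Newton--Sobolev function away from the large jumps, and further
arguments extend the result across these jumps and patch it together near the
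boundary. The later papers \cite{L-DC,LLW} build on these approximation results.

Our proof rests on a simple observation: a function with values in $[0,\tau]$
can be smoothed with uniform error at most $\tau$, whatever its jumps are.
By Lusin's theorem, most of the Cantor part of $u$ lives on a compact null set
$K$ on which $u$ is continuous. Choose a Lipschitz function $\phi$ with
$0<u-\phi<\tau$ on $K$. Then the single layer
\[
f=\min\{\tau,(u-\phi)_+\}
\]
carries all the variation that $u$ has on $K$. We smooth $f$ near $K$ and leave
$u-f$ as it is. This removes most of the Cantor part (Section
\ref{sec:reduction}), and repeating the step removes all of it (Section
\ref{sec:approximation}). The capacity comparison of \cite{L-Appr}, which is of
independent interest, is neither used nor reproved.

The individual devices are familiar. Layers of small height appear in
\cite[Proposition 5.2]{L-Appr}, and truncations of Lipschitz approximations
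between two barriers in \cite[Section 3]{L-DC}. Lemma \ref{lem:smoothing} is
the usual joining argument with a cutoff function, cf.\ \cite{M} and
\cite[Lemma 3.2]{HKLS}. Summing a series of uniformly small corrections is the
scheme of Alberti's Lusin type theorem for gradients \cite{Alb}.

As in \cite{L-Appr}, we work in a complete metric space with a doubling measure
and a Poincar\'e inequality. The only fine property of $\BV$ functions that we
take from the literature is Ambrosio's representation \eqref{eq:perimeter} of
the perimeter measure.

\section{Preliminaries}\label{sec:preliminaries}

In this section we fix the notation and list the standard facts that we need.

Let $(X,d)$ be a complete metric space and $\mu$ a Borel regular outer measure
on $X$ with $0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty$ for all open balls
$B(x,r)$. Then closed bounded sets are compact. The letter $\Om$ always stands
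for an open subset of $X$, and $U\Subset\Om$ means that $\overline U$ is a
compact subset of $\Om$. We write $\Lip_c(\Om)$ for the Lipschitz functions on
$X$ with compact support in $\Om$. The codimension one Hausdorff measure is
\[
\mathcal H(A):=\lim_{R\to0}\,\inf\Bigg\{\sum_{j}\frac{\mu(B(x_j,r_j))}{r_j}:\
A\subset\bigcup_jB(x_j,r_j),\ r_j\le R\Bigg\}.
\]

A Borel function $g\ge0$ is an upper gradient of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for each nonconstant rectifiable curve
$\gamma$ with end points $x,y$. We assume that $X$ supports a
$(1,1)$-Poincar\'e inequality: for some $C_P>0$ and $\lambda\ge1$,
\[
\frac1{\mu(B(x,r))}\int_{B(x,r)}|u-u_{B(x,r)}|\,d\mu
\le\frac{C_Pr}{\mu(B(x,\lambda r))}\int_{B(x,\lambda r)}g\,d\mu
\]
for all balls, all $u\in L^1_{\loc}(X)$ and all upper gradients $g$ of $u$,
where $u_{B(x,r)}$ is the mean value. The minimal $1$-weak upper gradient of
$v\in\liploc(\Om)$ is denoted by $g_v$; see \cite[Chapter 2]{BB}. If
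$v,w\in\liploc(\Om)$ and $\eta$ is $L$-Lipschitz with $0\le\eta\le1$, then by
\cite[Lemma 2.18]{BB},
\begin{equation}\label{eq:leibniz}
g_{\eta v+(1-\eta)w}\le\eta g_v+(1-\eta)g_w+L|v-w|\quad\textrm{a.e.}
\end{equation}

Following \cite{M}, the total variation of $u\in L^1_{\loc}(\Om)$ is
\[
\|Du\|(\Om):=\inf\Big\{\liminf_{i\to\infty}\int_\Om g_{u_i}\,d\mu:\
u_i\in\liploc(\Om),\ u_i\to u\textrm{ in }L^1_{\loc}(\Om)\Big\}.
\]
Allowing $u_i\in N^{1,1}_{\loc}(\Om)$, as in \cite{L-Appr}, gives the same
quantity by \cite[Theorem 5.47]{BB}. The class $\BV(\Om)$ consists of those
$u\in L^1(\Om)$ for which $\|Du\|(\Om)<\infty$. When the total variation is
locally finite, its values on open sets define a Radon measure $\|Du\|$ on
$\Om$, see \cite[Theorem 3.4]{M}. The following facts are immediate from the
definition and outer regularity. The total variation in an open set depends
only on the values of the function there, is lower semicontinuous under
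$L^1_{\loc}$-convergence, and does not increase under truncation. As measures,
$\|D(u+v)\|\le\|Du\|+\|Dv\|$, and $\|D\phi\|\le L\mu$ if $\phi$ is
$L$-Lipschitz.

The perimeter of a measurable set $E$ is $P(E,\cdot):=\|D\chi_E\|$. The
measure-theoretic boundary $\partial^*E$ is the Borel set of points at which
neither $E$ nor its complement has density zero. For $u\in\BV(\Om)$ and Borel
sets $A\subset\Om$ we have the coarea formula \cite[Proposition 4.2]{M}
\begin{equation}\label{eq:coarea}
\|Du\|(A)=\int_{-\infty}^\infty P(\{u>t\},A)\,dt.
\end{equation}
If $P(E,\Om)<\infty$, then by \cite[Theorems 5.3 and 5.4]{A1} and
\cite[Theorem 4.6]{AMP},
\begin{equation}\label{eq:perimeter}
\alpha\,\mathcal H(A\cap\partial^*E)\le P(E,A)\le
C_d\,\mathcal H(A\cap\partial^*E)
\end{equation}
for all Borel sets $A\subset\Om$, where $\alpha=\alpha(C_d,C_P,\lambda)>0$.

The lower and upper approximate limits of $u$ are the Borel functions
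\begin{align*}
u^\wedge(x)&:=\sup\{t\in\R:\ \{u<t\}\textrm{ has density zero at }x\},\\
u^\vee(x)&:=\inf\{t\in\R:\ \{u>t\}\textrm{ has density zero at }x\},
\end{align*}
and the jump set is $S_u:=\{x\in\Om:\,u^\wedge(x)<u^\vee(x)\}$. At a point
$x\in\Om\setminus S_u$ we call $u^\wedge(x)=u^\vee(x)\in[-\infty,\infty]$ the
approximate limit of $u$. Approximate limits obey the usual rules for sums,
products and compositions with continuous functions.

For $u\in\BV(\Om)$, let $\|Du\|^s$ be the singular part of $\|Du\|$ with
respect to $\mu$. The Cantor part is
\[
\|Du\|^c(A):=\|Du\|^s(A\setminus S_u),
\]
and $u\in\SBV(\Om)$ means that $\|Du\|^c(\Om)=0$. The next lemma is standard,
cf.\ \cite[Section 5]{AMP}, but we include its proof.

\begin{lemma}\label{lem:null}
Let $u\in\BV(\Om)$. Then $S_u$ is $\sigma$-finite with respect to $\mathcal H$.
Moreover, a Borel set $A\subset\Om\setminus S_u$ satisfies $\|Du\|(A)=0$ in
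each of the following cases:
\begin{enumerate}[(a)]
\item $u^\vee$ is constant on $A$, the values $\pm\infty$ being allowed;
\item $A$ is $\sigma$-finite with respect to $\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E_t:=\{u>t\}$. By the definitions, for $x\in\Om$,
\[
u^\wedge(x)<t<u^\vee(x)\quad\Longrightarrow\quad x\in\partial^*E_t
\quad\Longrightarrow\quad u^\wedge(x)\le t\le u^\vee(x).
\]
By \eqref{eq:coarea} and \eqref{eq:perimeter},
$\mathcal H(\Om\cap\partial^*E_t)<\infty$ for a countable dense set of levels
$t$, and these boundaries cover $S_u$ by the first implication. By the second,
$u^\vee=t$ on $A\cap\partial^*E_t$. So the sets $A\cap\partial^*E_t$ are
pairwise disjoint, and in both cases at most countably many of them have
positive $\mathcal H$-measure. Now \eqref{eq:coarea} and \eqref{eq:perimeter}
give $\|Du\|(A)=0$.
\end{proof}

In particular, the Cantor part of one $\BV$ function does not charge the jump
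set of another. Hence for $u,h\in\BV(\Om)$,
\begin{equation}\label{eq:cantor stable}
\|D(u+h)\|^c(\Om)\le\|D(u+h)\|^s(\Om\setminus S_u)\le\|Du\|^c(\Om)+\|Dh\|(\Om).
\end{equation}

\section{Reducing the Cantor part}\label{sec:reduction}

In this section we show that a uniformly small perturbation can make the Cantor
part as small as we wish. First we smooth a bounded function near a compact set.

\begin{lemma}\label{lem:smoothing}
Let $f\in\BV(\Om)$ with $0\le f\le\tau$, let $K\subset U\Subset\Om$ with $K$
compact and $U$ open, and let $\delta>0$. Then there exists $\psi\in\BV(\Om)$
with compact support in $U$ such that $|\psi|\le\tau$, $S_\psi\subset S_f$, and
\begin{align*}
\|D(f+\psi)\|^s(U)&\le\|Df\|(U\setminus K),\\
\|D(f+\psi)\|(U)&\le\|Df\|(U)+\|Df\|(U\setminus K)+\delta.
\end{align*}
\end{lemma}

\begin{proof}
Take $\eta\in\Lip_c(U)$ with $0\le\eta\le1$ and $\eta=1$ on an open set
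$V\supset K$, and let $L$ be its Lipschitz constant. For each open
$G\subset U$, the definition of the total variation gives functions
$f_i\in\liploc(G)$ with
\begin{equation}\label{eq:fi}
0\le f_i\le\tau,\qquad f_i\to f\textrm{ in }L^1(G),\qquad
\int_Gg_{f_i}\,d\mu\to\|Df\|(G);
\end{equation}
here we truncated the functions and used $\mu(G)<\infty$. The choice $G=U$
yields $v\in\liploc(U)$ with $0\le v\le\tau$ and
\begin{equation}\label{eq:v}
\int_U(g_v+L|v-f|)\,d\mu\le\|Df\|(U)+\delta.
\end{equation}
Let $\psi:=\eta(v-f)$, extended by zero. Then $|\psi|\le\tau$, and
$S_\psi\subset S_f$ because $\eta$ and $\eta v$ are continuous.

Now let $G\subset U$ be any open set and take $f_i$ as in \eqref{eq:fi}. By the
definition of $\|Df\|(G\cap V)$,
\[
\limsup_{i\to\infty}\int_{G\setminus V}g_{f_i}\,d\mu
\le\|Df\|(G)-\|Df\|(G\cap V)\le\|Df\|(G\setminus K).
\]
Since $\eta v+(1-\eta)f_i\to f+\psi$ in $L^1(G)$, the Leibniz rule
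\eqref{eq:leibniz} gives
\[
\|D(f+\psi)\|(G)\le\int_G(g_v+L|v-f|)\,d\mu+\|Df\|(G\setminus K).
\]
For $G=U$, this and \eqref{eq:v} give the second estimate. They also show that
$\psi\in\BV(\Om)$, as its support is a compact subset of $U$. By outer
regularity the last inequality holds for all Borel sets $G\subset U$, and
applying it to $\mu$-negligible sets we get the first estimate.
\end{proof}

The following proposition is the main step of the proof.

\begin{proposition}\label{prop:reduction}
Let $u\in\BV(\Om)$, let $W\subset\Om$ be an open set with
$\|Du\|^c(\Om\setminus W)=0$, and let $\eps>0$. Then there exists
$h\in\BV(\Om)$ with compact support in $W$ such that $0\le h\le\eps$,
$S_{u+h}\subset S_u$, and
\begin{align*}
\|D(u+h)\|^c(\Om)&\le\eps,\\
\|D(u+h)\|(\Om)&\le\|Du\|(\Om)+\eps,\\
\|Dh\|(\Om)&\le2\|Du\|^c(\Om)+\eps.
\end{align*}
\end{proposition}

\begin{proof}
Let $\delta:=\eps/7$. The measure $\|Du\|^c$ is concentrated on a
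$\mu$-negligible Borel subset of $W\setminus S_u$, and $u^\vee$ is finite
$\|Du\|^c$-a.e.\ by Lemma \ref{lem:null}(a). So by Lusin's theorem there is a
compact set $K\subset W\setminus S_u$ such that $u^\vee|_K$ is finite and
continuous, $\mu(K)=0$, and
\[
\|Du\|^c(\Om\setminus K)<\delta.
\]
Note that $\|Du\|(K)=\|Du\|^c(K)$. Fix $\zeta\in\Lip_c(W)$ with
$0\le\zeta\le1$ and $\zeta=1$ in a neighborhood of $K$, and then fix
$0<\tau<\delta$ with $\tau\|D\zeta\|(\Om)<\delta$. (The function $\zeta$ is
needed only to make $h$ nonnegative.)

Approximating $u^\vee-\tau/2$ uniformly on $K$ by Lipschitz functions, we find
$\phi\in\Lip_c(\Om)$ with $0<u^\vee-\phi<\tau$ on $K$. Define
\[
f:=\min\{\tau,(u-\phi)_+\}\in\BV(\Om).
\]
Then $S_f\subset S_u$. At each point of $K$, the approximate limit of $u-\phi$
exists and lies in $(0,\tau)$, so the approximate limit of $u-\phi-f$ is zero.
Thus $\|D(u-\phi-f)\|(K)=0$ by Lemma \ref{lem:null}(a). Also $\|D\phi\|(K)=0$
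since $\mu(K)=0$, and therefore
\[
\|D(u-f)\|(K)=0.
\]
By outer regularity there is an open set $U$ with
$K\subset U\subset\{\zeta=1\}$ and
\begin{equation}\label{eq:U}
\|D(u-f)\|(U)<\delta,\qquad\|Df\|(U\setminus K)<\delta,\qquad
\|Du\|(U)<\|Du\|^c(\Om)+\delta.
\end{equation}

Let $\psi$ be given by Lemma \ref{lem:smoothing}. Writing
$u+\psi=(u-f)+(f+\psi)$ and using \eqref{eq:U}, we get
\[
\|D(u+\psi)\|^s(U)\le2\delta,\qquad
\|D(u+\psi)\|(U)\le\|Df\|(U)+3\delta\le\|Du\|(U)+4\delta.
\]
Since $\psi$ vanishes in a neighborhood of $\Om\setminus U$, it follows that
\begin{align*}
\|D(u+\psi)\|^c(\Om)&\le2\delta+\|Du\|^c(\Om\setminus U)\le3\delta,\\
\|D(u+\psi)\|(\Om)&\le\|Du\|(\Om)+4\delta,\\
\|D\psi\|(\Om)&\le\|D(u+\psi)\|(U)+\|Du\|(U)\le2\|Du\|^c(\Om)+6\delta.
\end{align*}

Finally let $h:=\psi+\tau\zeta$. Adding $\tau\zeta$ increases each of the three
left-hand sides by at most $\delta$ (for the first, use
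\eqref{eq:cantor stable}), which proves the three estimates. We have
$0\le h\le2\tau\le\eps$, because $|\psi|\le\tau\chi_U\le\tau\zeta$. As $h$ is
bounded and $S_h=S_\psi\subset S_f\subset S_u$, we also have
$S_{u+h}\subset S_u$.
\end{proof}

\section{The approximation result}\label{sec:approximation}

In this section we iterate Proposition \ref{prop:reduction} to prove Theorem
\ref{thm:main}. We begin with a version for a single approximating function.

\begin{theorem}\label{thm:approximation}
Let $u\in\BV(\Om)$ and $\eps>0$. Then there exist $w\in\SBV(\Om)$ and an open
set $W\subset\Om$ with $\mu(W)<\eps$ and $\|Du\|(W)<\|Du\|^c(\Om)+\eps$ such that
\begin{enumerate}[(1)]
\item $w\ge u$, $\|w-u\|_{L^\infty(\Om)}<\eps$ and $\|w-u\|_{L^1(\Om)}<\eps$;
\item $S_w\subset S_u$;
\item $\|Dw\|(\Om)<\|Du\|(\Om)+\eps$ and
$\|D(w-u)\|(\Om)<2\|Du\|^c(\Om)+\eps$;
\item $w=u$ on $\Om\setminus W$ and $\|D(w-u)\|(\Om\setminus W)=0$;
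\item $\{|w-u|^\vee>t\}\Subset W$ for every $t>0$.
\end{enumerate}
\end{theorem}

Note that (3) and (4) give $\|Dw\|(W)<\|Du\|(W)+\eps$, and that by (5),
$|w-u|^\vee$ vanishes on $\Om\setminus W$ and tends to zero at every point of
$\partial W\cup\partial\Om$.

\begin{proof}
We can assume that $\eps<1$. Take a $\mu$-negligible Borel set
$N\subset\Om\setminus S_u$ on which $\|Du\|^c$ is concentrated. Then
$\|Du\|(N)=\|Du\|^c(\Om)$, so some open set $W$ with $N\subset W\subset\Om$
satisfies the two required bounds.

Let $\eps_n:=2^{-n-2}\eps$ and $w_0:=u$. For $n=1,2,\ldots$, let $h_n$ be given
by Proposition \ref{prop:reduction} applied to $w_{n-1}$, $W$ and $\eps_n$, and
put $w_n:=w_{n-1}+h_n$. The construction can be continued, because $w_n=u$
outside a compact subset of $W$ and so $\|Dw_n\|^c(\Om\setminus W)=0$. Since
$\|Dw_n\|^c(\Om)\le\eps_n$ for $n\ge1$, and $\sum_{n\ge1}\eps_n=\eps/4$, we have
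\begin{equation}\label{eq:sum}
\sum_{n=1}^\infty\|Dh_n\|(\Om)
\le\sum_{n=1}^\infty\big(2\|Dw_{n-1}\|^c(\Om)+\eps_n\big)
\le2\|Du\|^c(\Om)+\frac{3\eps}4.
\end{equation}
Define
\[
w:=u+\sum_{n=1}^\infty h_n.
\]
As $0\le h_n\le\eps_n\chi_W$ and $\mu(W)<1$, the series converges uniformly and
in $L^1(\Om)$, and (1) holds. By lower semicontinuity and \eqref{eq:sum},
\[
\|D(w-w_n)\|(\Om)\le\sum_{m>n}\|Dh_m\|(\Om)\to0\quad\textrm{as }n\to\infty.
\]
Thus $w\in\BV(\Om)$, and by \eqref{eq:cantor stable},
\[
\|Dw\|^c(\Om)\le\eps_n+\|D(w-w_n)\|(\Om)\to0.
\]
Hence $w\in\SBV(\Om)$. Property (3) follows from
$\|Dw_n\|(\Om)\le\|Du\|(\Om)+\eps/4$ and \eqref{eq:sum}. Each $w_n$ has an
approximate limit at every point of $\Om\setminus S_u$, and then so does the
uniform limit $w$; this is (2). Finally, the functions $w_n-u$ have compact
support in $W$ and converge to $w-u$ both uniformly and in the $\BV$ norm,
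which gives (4) and (5).
\end{proof}

The factor $2$ in (3) cannot be lowered. This was observed in
\cite[Example 5.14]{L-Appr}; we repeat the argument for completeness.

\begin{example}\label{ex:sharp}
Suppose that $u\in\BV(\Om)$, $u_i\in\SBV(\Om)$, and $u_i\to u$ in $L^1(\Om)$.
By Lemma \ref{lem:null}, $\|Du\|^c$ is concentrated on a $\mu$-negligible Borel
set $N$ that meets neither $S_u$ nor any $S_{u_i}$. Then
$\|Du\|(N)=\|Du\|^c(\Om)$ and $\|Du_i\|(N)=0$. The triangle inequality on $N$
and on $\Om\setminus N$ gives
\[
\|D(u_i-u)\|(\Om)\ge\|Du\|(N)+\|Du_i\|(\Om)-\|Du\|(\Om\setminus N),
\]
and so by lower semicontinuity,
$\liminf_{i\to\infty}\|D(u_i-u)\|(\Om)\ge2\|Du\|^c(\Om)$.
\end{example}

We arrive at the full approximation result, which contains Theorem
\ref{thm:main}.

\begin{corollary}\label{cor:approximation}
For every $u\in\BV(\Om)$ there are functions $u_i\in\SBV(\Om)$, $i\in\N$, such
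that
\begin{itemize}
\item $u_i\to u$ in $L^1(\Om)$ and $\|Du_i\|(\Om)\to\|Du\|(\Om)$,
\item $\|D(u_i-u)\|(\Om)\to2\|Du\|^c(\Om)$,
\item $\limsup_{i\to\infty}\|Du\|(\{|u_i-u|^\vee\ne0\})\le\|Du\|^c(\Om)$ and
$\mu(\{|u_i-u|^\vee\ne0\})\to0$,
\item $u_i\ge u$ and $u_i\to u$ uniformly in $\Om$,
\item $S_{u_i}\subset S_u$ for all $i\in\N$,
\item $\lim_{\Om\ni y\to x}|u_i-u|^\vee(y)=0$ for all $x\in\partial\Om$ and
$i\in\N$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $u_i$ and $W_i$ be given by Theorem \ref{thm:approximation} with
$\eps=1/i$. In the first two conditions, the upper bounds for the variations
come from (3), and the lower bounds from lower semicontinuity and Example
\ref{ex:sharp}. The third condition holds because
$\{|u_i-u|^\vee\ne0\}\subset W_i$ by (5). The remaining ones follow from (1),
(2) and (5).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb}G. Alberti,
\textit{A Lusin type theorem for gradients},
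J. Funct. Anal. 100 (1991), no. 1, 110--118.

\bibitem{A1}L. Ambrosio,
\textit{Fine properties of sets of finite perimeter in doubling metric measure
spaces}, Set-Valued Anal. 10 (2002), no. 2-3, 111--128.

\bibitem{ADG}L. Ambrosio and E. De Giorgi,
\textit{New functionals in the calculus of variations},
Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 82 (1988), no. 2,
199--210.

\bibitem{AMP}L. Ambrosio, M. Miranda, Jr., and D. Pallara,
\textit{Special functions of bounded variation in doubling metric measure
spaces}, Calculus of variations: topics from the mathematical heritage of
E. De Giorgi, 1--45, Quad. Mat., 14, Seconda Univ. Napoli, Caserta, 2004.

\bibitem{BB}A. Bj\"orn and J. Bj\"orn,
\textit{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics, 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{dPFP}G. De Philippis, N. Fusco, and A. Pratelli,
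\textit{On the approximation of SBV functions},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 28 (2017), no. 2, 369--413.

\bibitem{HKLS}H. Hakkarainen, R. Korte, P. Lahti, and N. Shanmugalingam,
\textit{Stability and continuity of functions of least gradient},
Anal. Geom. Metr. Spaces 3 (2015), 123--139.

\bibitem{L-Appr}P. Lahti,
\textit{Approximation of BV by SBV functions in metric spaces},
arXiv:1806.04647 (2018).

\bibitem{L-DC}P. Lahti,
\textit{Discrete convolutions of BV functions in quasiopen sets in metric
spaces}, arXiv:1812.11087 (2018).

\bibitem{LLW}P. Lahti, X. Li, and Z. Wang,
\textit{Traces of Newton-Sobolev, Haj\l{}asz-Sobolev and BV functions on metric
spaces}, arXiv:1911.00533 (2019).

\bibitem{M}M. Miranda, Jr.,
\textit{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. (9) 82 (2003), no. 8, 975--1004.

\end{thebibliography}
\end{document}
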